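\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thmn}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfB}{\mathsf B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title[The polygon model in type E]{A direct proof of the polygon model
for the cluster categories of type E}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamberti showed that the cluster categories of types $E_6$, $E_7$ and $E_8$
are equivalent to categories of coloured diagonals in polygons with $7$, $10$
and $16$ sides. We derive this theorem directly from Serre duality and
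Gabriel's count of indecomposable modules. The proof needs no covering
functor, no presentation of the derived category as a mesh category, and no
table for the shift functor.
\end{abstract}

\maketitle

\section{Introduction}

The cluster category of a quiver is an orbit category of its bounded derived
category \cite{BMRRT}. In type $A$, Caldero--Chapoton--Schiffler \cite{CCS}
realised it by the diagonals of a polygon and rotations between them.
Lamberti \cite{L} found such a model in type $E$, with red, blue and paired
diagonals. To a tree with legs of lengths $r,s,t$ and a regular $N$-gon she
attached an additive category $\cC^N_{r,s,t}$, and proved the following
\cite[Theorem 4.3]{L}.

\begin{thmn}[\ref{main}]
There are $k$-linear equivalences of additive categories
\[
\cC^{7}_{1,2,2}\to\cC_{E_6},\qquad
\cC^{10}_{1,2,3}\to\cC_{E_7},\qquad
\cC^{16}_{1,2,4}\to\cC_{E_8}.
\]
\end{thmn}

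The purpose of this note is to give a simpler proof. We write down one
triangle for each vertex of the tree, translate it, and then make three
observations.
\begin{itemize}
\item The number of sides is obtained by a division:
$7=1+\frac{36}{6}$, $10=1+\frac{63}{7}$ and $16=1+\frac{120}{8}$.
\item The exchange of colours in the heptagon is forced by the recurrence
$\varepsilon_{p-1}+\varepsilon_{p+1}=\varepsilon_p$, which governs the
differences between red and blue classes.
\item A mesh has two free scalars, and it shares at most two arrows with
meshes nearer to the branch vertex. So the functor can be built in the
cluster category itself, from the branch vertex outwards. We never travel
around the polygon, and there is no closing-up condition to check.
\end{itemize}

\textbf{Relation to previous work:}
The proof in \cite{L}, and that of its extension by Duan--Lamberti--Li
\cite{DLL}, is brief because it takes three results as known. The first is
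Happel's description of the derived category by the quiver $\Z Q$ and its mesh
relations \cite[I.5.5--5.6]{H}. The second is the action of the shift on
$\Z Q$, quoted type by type from \cite{MY}. The third is that the cluster
category is the mesh category of its Auslander--Reiten quiver, as stated in
\cite[\S1]{BMRRT}. This last step needs an argument, since an orbit category
depends on a functor and not merely on its action on objects. Amiot
\cite[\S\S5--6]{A} gives one, in greater generality, by descending a covering
functor. We assume none of the three results. Of the first we need only the
easy part, which we prove. The observations above replace the other two.

Several ingredients are classical. The triangles of Lemma~\ref{triangles} are
Happel's Auslander--Reiten triangles \cite{H}, and their factorisation
property is obtained from Serre duality as in \cite{RV}. The inductions for
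spanning and for faithfulness follow Riedtmann \cite{Rie} and
Bongartz--Gabriel \cite{BG}. Removing scalars by induction along a tree is
known for preprojective algebras \cite{Rin,NTZ}; here it is applied to the
meshes of the orbit category. The classification of cluster tilting sets in
\cite[\S5]{L} is an application of the theorem, and we do not revisit it.

\textbf{Organisation of the article:}
Section~\ref{prelim} lists the facts we use. Section~\ref{diagonals} recalls
the model and puts coordinates on it. Section~\ref{equiv} contains the proof,
and Section~\ref{further} notes two extensions.

\section{Preliminaries}\label{prelim}

Let $k$ be a field and let $Q$ be any orientation of the tree $E_n$, where
$n\in\{6,7,8\}$. Write $P_v$ and $I_v$ for the indecomposable projective and
injective $kQ$-modules at a vertex $v$. We have $\End(P_v)=k$, and our
convention for arrows is such that
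\[
\rad P_v\cong\bigoplus_{u\to v}P_u,\qquad
I_v/\soc I_v\cong\bigoplus_{v\to w}I_w .
\]

\subsection{The derived category}
The category $\cD=\cD^b(\mathrm{mod}\,kQ)$, with shift $\Sigma$, is
Krull--Schmidt. Its Grothendieck group is free on the classes of the $P_v$.
Beyond this we quote only the following facts; see \cite[I.4--I.5]{H} for the
first two and \cite{G} for the third.
\begin{itemize}
\item[(D1)] As $kQ$ is hereditary, each complex is isomorphic to the sum of
its shifted cohomology modules. Thus the indecomposable objects are the
$\Sigma^jM$ with $M$ an indecomposable module. We call $j$ the \emph{degree}.
A non-zero morphism between indecomposables raises the degree by $0$ or $1$.
\item[(D2)] There is a triangle autoequivalence $\tau$ with
$\Sigma\tau P_v\cong I_v$ and natural isomorphisms
$\Hom_\cD(Y,\Sigma\tau X)\cong\Hom_\cD(X,Y)^*$.
\item[(D3)] Up to isomorphism there are $36$, $63$, $120$ indecomposable
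modules for $n=6$, $7$, $8$ respectively.
\end{itemize}

\subsection{The cluster category}
Put $F=\tau^{-1}\Sigma$. The cluster category $\cC=\cC_{E_n}$ has the objects
of $\cD$, and
\[
\Hom_\cC(X,Y)=\bigoplus_{j\in\Z}\Hom_\cD(F^jX,Y).
\]
The summand $j=0$ gives a faithful functor $\cD\to\cC$, and $FX\cong X$ in
$\cC$.

\subsection{Mesh categories}
Let $(\Gamma,\tau)$ be a stable translation quiver. For a vertex $x$, each
arrow $a_y:y\to x$ is matched by an arrow $a'_y:\tau x\to y$. The \emph{mesh
category} $k(\Gamma)$ is the $k$-linear path category of $\Gamma$ modulo the
relations $\sum_{y\to x}a_ya'_y=0$, one for each $x$. It is graded by path
length.

\section{Coloured diagonals in polygons}\label{diagonals}

For $n=6,7,8$ let $(N,s,t)$ be $(7,2,2)$, $(10,2,3)$, $(16,2,4)$ respectively.
Number the vertices of a regular $N$-gon clockwise.

\subsection{The quiver of diagonals}
The paired, red and blue diagonals of \cite[\S3]{L} are, for $1\le i\le N$,
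\begin{align*}
\langle i,d_\sfP\rangle&:=[i,i+d]_\sfP &&(d=2,3),\\
\langle i,d_\sfR\rangle&:=[i,i+d]_\sfR &&(4\le d\le s+3),\\
\langle i,d_\sfB\rangle&:=[i+d,i]_\sfB &&(4\le d\le t+3).
\end{align*}
The symbols $v=d_c$ are the vertices of a tree $T$, the union of the paths
$2_\sfP,3_\sfP,4_\sfR,5_\sfR,\dots$ and $2_\sfP,3_\sfP,4_\sfB,5_\sfB,\dots$.
It has type $E_n$ and branch vertex $3_\sfP$, and we identify it with the
graph of $Q$. Put $|d_c|=d$. For $n=6$ let $\rho$ be the automorphism of $T$
exchanging $\sfR$ and $\sfB$, and for $n=7,8$ let $\rho=\mathrm{id}$. In all
cases $\mathrm{Aut}(T)=\{\mathrm{id},\rho\}$.

A minimal clockwise rotation advances one endpoint of a diagonal by one step,
and the translation $\tau$ moves both endpoints back by one step. In the
heptagon, single diagonals also change colour and orientation on passing
between $i=7$ and $i=1$. To express this uniformly, extend the notation to all
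$i\in\Z$ by $\langle i+N,v\rangle=\langle i,\rho v\rangle$. The rotations are
then
\begin{equation}\label{rot}
\langle i,v\rangle\to\langle i,w\rangle\to\langle i+1,v\rangle
\qquad(v,w\text{ adjacent},\ |w|=|v|+1),
\end{equation}
and $\tau\langle i,v\rangle=\langle i-1,v\rangle$. This is the quiver
$\Gamma=\Gamma^N_{1,s,t}$ of \cite{L}. By definition, $\cC^N_{1,s,t}$ is the
additive closure of $k(\Gamma)$.

\subsection{Coordinates}\label{coord}
Let $\Z T$ be the quiver whose vertices are the pairs $x=(p,v)$ with $p\in\Z$
and $p\equiv|v|\pmod 2$, with an arrow $(p,v)\to(p+1,w)$ whenever $v$ and $w$
are adjacent. It is connected. We call $\ell(x)=p$ the \emph{level} of $x$,
and put
\[
\tau(p,v)=(p-2,v),\qquad g(p,v)=(p+2N,\rho v).
\]
The map $(2i+|v|,v)\mapsto\langle i,v\rangle$ commutes with $\tau$, its fibres
are the $g$-orbits, and it turns the arrows of $\Z T$ into \eqref{rot}. Hence
$\Gamma=\Z T/g$. The predecessors of a vertex of $\Z T$ all have the same
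level, so they remain distinct in $\Gamma$.

\section{Equivalences of categories}\label{equiv}

\subsection{Objects and triangles}
Since $T$ is a tree, we can choose integers $\xi(v)\equiv|v|\pmod2$ with
$\xi(w)=\xi(v)+1$ for each arrow $v\to w$ of $Q$. Attach to each vertex of
$\Z T$ an object of $\cD$ by
\[
X_{(\xi(v)+2j,\,v)}=\tau^{-j}P_v .
\]
Then $X_{\tau x}\cong\tau X_x$ and $\End_\cD(X_x)=k$.

\begin{lemma}\label{triangles}
The objects $X_x$ are pairwise non-isomorphic. For each $x$ there is a
triangle
\begin{equation}\label{tri}
X_{\tau x}\xrightarrow{\ \alpha\ }\bigoplus_{y\to x}X_y
\xrightarrow{\ \beta\ }X_x\xrightarrow{\ \delta\ }\Sigma X_{\tau x}
\end{equation}
in which $\delta$ and all components of $\alpha$ and $\beta$ are non-zero.
Every non-isomorphism $f:Y\to X_x$ with $Y$ indecomposable factors through
$\beta$.
\end{lemma}

\begin{proof}
For $X$ indecomposable we have $\Hom_\cD(X,\Sigma\tau X)\ne0$, so $\tau$ never
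raises the degree. As $\tau P_v\cong\Sigma^{-1}I_v$ has degree $-1$, no
$\tau^jP_v$ with $j>0$ is isomorphic to a $P_u$. This gives the first claim.

By applying powers of $\tau$, it suffices to construct \eqref{tri} when
$X_x=P_v$. Let $\delta:P_v\to I_v$ be a map with simple image. By (D1) its
cone is $\Sigma\rad P_v\oplus I_v/\soc I_v$. Rotating, we obtain the required
triangle
\[
\tau P_v\to\bigoplus_{u\to v}P_u\oplus\bigoplus_{v\to w}\tau P_w
\to P_v\xrightarrow{\ \delta\ }\Sigma\tau P_v .
\]

If a component $\beta_y$ were zero, the inclusion of $X_y$ would factor
through $\alpha$, making $X_y$ a summand of $X_{\tau x}$. Dually,
$\alpha_y=0$ would make $X_y$ a summand of $X_x$. Both contradict the first
claim.

Finally, by (D2) the map $\delta$ corresponds to a linear form $\lambda$ on
$\End_\cD(X_x)=k$, and $\delta f$ corresponds to the form
$h\mapsto\lambda(fh)$ on $\Hom_\cD(X_x,Y)$. Every $fh$ is zero, for otherwise
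$f$ would be a split epimorphism, hence an isomorphism. So $\delta f=0$, and
$f$ factors through $\beta$.
\end{proof}

Label each arrow $y\to x$ of $\Z T$ by the component $X_y\to X_x$ of $\beta$.

\begin{lemma}\label{span}
Every indecomposable object of $\cD$ is isomorphic to some $X_z$. The space
$\Hom_\cD(X_z,X_x)$ is spanned by the composites of labels along the paths
from $z$ to $x$.
\end{lemma}

\begin{proof}
Fix an indecomposable $Y$. By (D1), (D3) and Lemma~\ref{triangles}, only
finitely many $x$ satisfy $\Hom_\cD(Y,X_x)\ne0$, so we may use induction on
their level. A non-zero $f:Y\to X_x$ is either an isomorphism or of the form
$\sum_{y\to x}\beta_yf_y$ with some $f_y\ne0$. Taking $Y=X_z$ gives the second
claim. The same induction shows that the set $\mathcal X$ of isomorphism
classes of the $X_z$ contains every indecomposable with a non-zero map to a
member of $\mathcal X$.

The maps $\Sigma^{-1}\delta$ now give
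$\Sigma^{-1}\mathcal X\subseteq\mathcal X$. Equality holds, because
$\Sigma^{-1}$ acts injectively on the $n$ $\tau$-orbits of $\mathcal X$. So
$\mathcal X$ contains each $I_v\cong\Sigma\tau P_v$, hence every
indecomposable module, hence all their shifts.
\end{proof}

\subsection{The number of sides and the exchange of colours}

\begin{prop}\label{shift}
We have $FX_x\cong X_{gx}$ for all $x$. Moreover,
\begin{equation}\label{window}
\Hom_\cC(X_z,X_x)=\Hom_\cD(X_z,X_x)\quad\text{if }\ 0\le\ell(x)-\ell(z)<2N.
\end{equation}
\end{prop}

\begin{proof}
By the two lemmas, $\Sigma X_x\cong X_{\sigma x}$ for a permutation $\sigma$
of the vertices of $\Z T$ which commutes with $\tau$. The space
$\Hom_\cD(X_x,\Sigma\tau X_x)$ is a line, so each of its non-zero elements has
cone $\Sigma\bigoplus_{y\to x}X_y$. Applying $\Sigma$, we see that $\sigma$
maps the predecessors of $x$ onto those of $\sigma x$. Thus $\sigma$ is an
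automorphism of $\Z T$. It permutes the $\tau$-orbits by some
$\pi\in\mathrm{Aut}(T)$, and by connectedness it changes all levels by the
same amount. This amount is even, as $|\pi v|=|v|$. So
\[
\sigma(p,v)=(p+2m,\pi v)
\]
for an integer $m$. If $\Hom_\cD(X_z,X_x)\neq0$, then also
$\Hom_\cD(X_x,X_{\sigma\tau z})\ne0$ by (D2), and Lemma~\ref{span} gives
\begin{equation}\label{range}
0\le\ell(x)-\ell(z)\le 2m-2 .
\end{equation}
In particular $m\geq1$, and $\sigma$ has exactly $mn$ orbits. By (D1) these
correspond to the indecomposable modules. By (D3), $m$ is $6$, $9$ or $15$
respectively, that is, $m=N-1$.

Next we show that $\pi=\rho$, which is only in question for $n=6$. Let
$e(p,v)$ be the class of $X_{(p,v)}$ in $K_0(\cD)\cong\Z^6$. The triangles
\eqref{tri} give
\begin{equation}\label{additive}
e(p-1,v)+e(p+1,v)=\sum_{w\text{ adjacent to }v}e(p,w).
\end{equation}
Put $\varepsilon_p=e(p,d_\sfR)-e(p,d_\sfB)$, where $d\in\{4,5\}$ has the
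parity of $p$. On subtracting the blue relation from the red one the branch
vertex cancels, leaving $\varepsilon_{p-1}+\varepsilon_{p+1}=\varepsilon_p$.
Hence $\varepsilon_{p+3}=-\varepsilon_p$ and
$\varepsilon_{12}=\varepsilon_0$. If $\pi=\mathrm{id}$, then also
$\varepsilon_{12}=-\varepsilon_0$, since $\Sigma$ acts as $-1$ on $K_0(\cD)$.
So $\varepsilon_0=0$. But by \eqref{additive} the six classes of levels $0$
and $1$ generate $\Z^6$, so no two of them coincide. Therefore $\pi=\rho$, and
$\tau^{-1}\sigma=g$.

Finally, if $0\le\ell(x)-\ell(z)<2N$ and $j\ne0$, then $\ell(x)-\ell(g^jz)$ is
negative or at least $2N$. So $\Hom_\cD(F^jX_z,X_x)=0$ by \eqref{range}, which
proves \eqref{window}.
\end{proof}

\subsection{The functor}

\begin{thm}\label{main}
For $n=6,7,8$ there is a $k$-linear equivalence $\cC^N_{1,s,t}\to\cC_{E_n}$.
\end{thm}

\begin{proof}
From now on $x,y,z$ denote vertices of $\Gamma=\Z T/g$. By
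Proposition~\ref{shift}, the objects attached to the lifts of $x$ are
isomorphic in $\cC$. Call one of them $M_x$, and fix isomorphisms from the
others to it. The triangle \eqref{tri} ending at $M_x$ then yields a sequence
in $\cC$,
\[
S_x:\qquad M_{\tau x}\xrightarrow{\ \alpha\ }\bigoplus_{y\to x}M_y
\xrightarrow{\ \beta\ }M_x,
\]
with non-zero components and $\beta\alpha=0$. We record three properties.
\begin{itemize}
\item[(i)] $\Hom_\cC(Z,S_x)$ is exact in the middle for every $Z$. Indeed, it
is the direct sum of the sequences obtained by applying $\Hom_\cD(F^jZ,-)$ to
\eqref{tri}.
\item[(ii)] The identity of $M_x$ does not factor through $\beta$, because
$\delta\beta=0$ and $\delta\ne0$ in $\cC$.
\item[(iii)] For each arrow $y\to x$ the space $\Hom_\cC(M_y,M_x)$ is a line.
This follows from \eqref{window} and Lemma~\ref{span}, since an arrow of
$\Z T$ is the only path between its endpoints.
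\end{itemize}

\emph{Construction.}
An arrow $y\to x$ of $\Gamma$ occurs in exactly two sequences: it carries a
component of $\beta$ in $S_x$ and a component of $\alpha$ in
$S_{\tau^{-1}y}$. By (iii) these two morphisms differ by a non-zero scalar.
We shall make them equal.

Define the \emph{depth} of $x=\langle i,v\rangle$, and of $S_x$, as the
distance in $T$ from $v$ to the branch vertex. This is well defined, since
$\rho$ preserves the distance. For a predecessor $y$ of $x$, the sequence
$S_x$ shares the arrow $\tau x\to y$ with $S_y$ and the arrow $y\to x$ with
$S_{\tau^{-1}y}$. Both of these sequences have the depth of $y$. If $x$ has
depth $d>0$, then exactly one predecessor $y_0$ has depth $d-1$, and any other
has depth $d+1$.

Leave the sequences of depth $0$ as they are, and treat the others in order of
increasing depth. In $S_x$, multiply $\alpha$ by the scalar that gives
agreement on $\tau x\to y_0$, and multiply $\beta$ by the scalar that gives
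agreement on $y_0\to x$. This preserves $\beta\alpha=0$, (i) and (ii). Each
arrow is settled when the deeper of its two sequences is treated, and neither
sequence changes afterwards.

Every arrow $a$ now carries a single non-zero morphism $\Phi(a)$, and the
equations $\beta\alpha=0$ are the mesh relations. We obtain a $k$-linear
functor $\Phi:k(\Gamma)\to\cC$ with $\Phi(x)=M_x$.

\emph{Fullness.}
Given $z$ and $x$, choose lifts whose levels are as in \eqref{window}. By
Lemma~\ref{span}, $\Hom_\cC(M_z,M_x)$ is spanned by composites of labels along
paths. By (iii), the label of a lift of an arrow $a$ becomes a multiple of
$\Phi(a)$ under the fixed isomorphisms. So $\Phi$ is full.

\emph{Faithfulness.}
Let $K$ be the kernel of $\Phi$, and let $J$ be the ideal of $k(\Gamma)$
generated by the arrows. Write an element $f:z\to x$ of $K$ as
$c\,\mathrm{id}_x+\sum_{y\to x}a_yf_y$, the first term being absent if
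$z\neq x$. By (ii), $c=0$. By (i) and fullness, there is $h:z\to\tau x$ with
$\Phi(f_y)=\Phi(a'_yh)$ for all $y\to x$. The mesh relation gives
\[
f=\sum_{y\to x}a_y\,(f_y-a'_yh)\in JK .
\]
Hence $K\subseteq J^j$ for every $j$. Since $k(\Gamma)$ is graded by path
length, $K=0$.

By Lemma~\ref{span}, every object of $\cC$ is isomorphic to a finite direct
sum of objects $M_x$. So $\Phi$ extends to an equivalence from the additive
closure of $k(\Gamma)$ to $\cC$.
\end{proof}

\section{Further remarks}\label{further}

\subsection{Signs in the mesh relations}
The theorem does not depend on a sign convention. If the relation at $x$ is
taken to be $\sum_y c_{x,y}\,a_ya'_y=0$ with non-zero scalars $c_{x,y}$, let
the arrow $a'_y$ carry $c_{x,y}^{-1}\alpha_y$ in $S_x$, and argue as before.

\subsection{Higher cluster categories}
For $b\ge1$, the functor $\tau^{-1}\Sigma^b$ acts on $\Z T$ by
$g_b(p,v)=(p+2bm+2,\rho^bv)$, where $m=N-1$. By \eqref{range}, the equality
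\eqref{window} holds in $\cD/\tau^{-1}\Sigma^b$ with $bm+1$ in place of $N$.
The proof of Theorem~\ref{main} therefore shows that this orbit category is
equivalent to the additive closure of $k(\Z T/g_b)$. These are the quivers
realised by coloured diagonals in \cite{DLL}.

\end{document}
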